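\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Reg}[1]{\mathcal{R}\mathrm{eg}(#1)}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\res}{\operatorname{res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}

\title{The $\mathrm{SU}(2)$ volume form of a knot, without plat moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubois used a plat presentation of a knot to define a volume form on the space of regular $\SU$--representations of its group, and showed that this form is a knot invariant. We give a short proof of his theorem which needs neither moves on plats or diagrams nor Reidemeister torsion. We describe the form by means of a tree attached to the knot (Section~\ref{S:Construction}). Adding branches to the tree multiplies the form by a Jacobian, which is constant because it is a polynomial without zeros (Section~\ref{S:Invariance}).
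\end{abstract}

\maketitle

\section*{Motivation and main ideas}

Casson's invariant of a homology sphere is an intersection number of the $\SU$--representation spaces of the two halves of a Heegaard splitting~\cite{AM}. Lin~\cite{Lin} adapted this construction to knots. Heusener~\cite{Heu}, working with plats, used it to orient the $1$--manifold $\Reg{K}$ of conjugacy classes of regular representations of the group of a knot $K\subset S^3$. Dubois~\cite{Dub} then refined the orientation to a form $\omega^{\hat\zeta}$, defined from a plat presentation $\hat\zeta$ of $K$ (see Section~\ref{SS:Plat}). Our purpose is to give a simpler proof of his main result.

\begin{maintheorem}[Dubois]
The form $\omega^{\hat\zeta}$ is a volume form on $\Reg{K}$ which depends neither on the plat presentation nor on the orientation of $K$. The resulting form $\omega^K$ is a knot invariant. If $K^*$ is the mirror image of $K$ and each manifold is oriented by its form, then
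\[
(\Reg{K^*},\omega^{K^*})=(-\Reg{K},-\omega^K).
\]
\end{maintheorem}

We know of two earlier proofs, both due to Dubois. The one in~\cite{Dub} follows Heusener. It invokes Birman's stable equivalence theorem for plats~\cite{Bir}, and then examines the generators of the Hilden subgroup and the stabilisation move in turn. Dunfield and Rasmussen~\cite[Section~13]{DR} take the same route for a related invariant. The proof in~\cite{DubT} identifies $\omega^{\hat\zeta}$ with a sign-determined Reidemeister torsion of the knot exterior and appeals to the topological invariance of that torsion. See Kitayama~\cite{Kit} for an extension of this point of view.

We replace the lower half of a plat by its spine, a \emph{star} with its feet on $K$, and read the form off a short exact sequence attached to the star. The advantage is that two stars can be compared at once, since their union is again a star. After adding further legs to this union, its complement has free fundamental group. So it is enough to compare a star with a larger one, and the two forms then differ by the Jacobian of a presentation of a \emph{free} group. This Jacobian is a polynomial without zeros on $\SL^n$, hence can be computed at the trivial representation. The same step settles the choice of generators and all the signs. The only topology we use is general position, van Kampen's theorem and Wirtinger's method.

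Several ingredients have a history. Passing to a common enlargement is the idea behind the Reidemeister--Singer theorem. Lemma~\ref{L:Det} is an elementary shadow of the vanishing of the Whitehead group of a free group~\cite{Sta}, which we do not use, and its proof is the classical argument that $\SL$ carries no non-constant invertible regular function. The Jacobian of a map between free groups is also evaluated at the trivial representation in~\cite[Proposition~3.4]{AM} and in the ``transfer lemma'' of~\cite{Dub}.

\subsection*{Organization}
Sections~\ref{S:Prelim} and~\ref{S:Regular} fix notation. Section~\ref{S:Construction} recalls the form of a plat, defines the form of a star and compares them. Section~\ref{S:Invariance} proves the invariance. Section~\ref{S:Properties} treats the changes of orientation and completes the proof of the Main Theorem.

\section{Preliminaries}\label{S:Prelim}

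\subsection{Some notation}
We work piecewise linearly. The sphere $S^3$ is oriented, $K$ is an oriented knot and $G=\pi_1(S^3\setminus K)$. A \emph{meridian} of an oriented curve is a based loop which follows some path to the curve, goes once round it in the right-handed sense, and returns along the same path.

We view $\SU$ as the unit quaternions and $\su$ as the Euclidean space of pure quaternions, with its volume form $\eta$. For a unit vector $P\in S^2\subset\su$, the plane $P^\perp$ carries the area form $\eta(P,\cdot,\cdot)$. Replacing $P$ by $-P$ changes the sign of this form.

\subsection{Volume forms}
Given an exact sequence $0\to E'\to E\to E''\to 0$ and volume forms on its terms, we write $v=v'\wedge v''$ if
\[
v(e',e'')=v'(e')\,v''(\bar e'')
\]
whenever $e'$ is a basis of $E'$ and $e''$ lifts a basis $\bar e''$ of $E''$. Any two of the forms determine the third. This product is associative. On a direct sum, factors of even degree may be moved freely.

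\subsection{Cocycles}\label{SS:Cocycles}
Let $\sigma\colon\Gamma\to\SU$ be a representation. We write $Z^1(\Gamma)$ for the space of maps $u\colon\Gamma\to\su$ such that $u(gh)=u(g)+\Ad_{\sigma(g)}u(h)$. The following facts are immediate.

\begin{itemize}
\item[(C1)] If $\Gamma$ is free, the values of $u$ on a basis are arbitrary and determine $u$. The rule $u=\dot\sigma\sigma^{-1}$ identifies $Z^1(\Gamma)$ with the tangent space to $\mathrm{Hom}(\Gamma,\SU)$.

\item[(C2)] If $\sigma(r)=1$, then $u(rg)=u(r)+u(g)$ and $u(grg^{-1})=\Ad_{\sigma(g)}u(r)$. So $u$ factors through the quotient of $\Gamma$ by a set of such relators if and only if it vanishes on them.

\item[(C3)] If $\sigma(x)=\cos\theta+\sin\theta\,P_x$ with $0<\theta<\pi$ and $P_x\in S^2$, write
\[
u(x)=\lambda_x(u)P_x+u^\perp(x),\qquad u^\perp(x)\in P_x^\perp .
\]
The number $-2\lambda_x(u)\sin\theta$ is the first variation of $\mathrm{Tr}\,\sigma(x)$, so $\lambda_x$ depends only on the conjugacy class of $x$. Also $P_{x^{-1}}=-P_x$ and $\lambda_{x^{-1}}=\lambda_x$, and $u^\perp(x^{-1})=-\Ad_{\sigma(x)}^{-1}u^\perp(x)$ differs from $u^\perp(x)$ by a rotation of the plane $P_x^\perp$.
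\end{itemize}

Let $F$ be free with a given basis $x_1,\dots,x_p$, and suppose that the $\sigma(x_j)$ all have the same angle $\theta\in(0,\pi)$. Let $Z(F)\subset Z^1(F)$ be the subspace on which the $\lambda_{x_j}$ take a common value $\lambda$. The coordinates
\begin{equation}\label{E:Coord}
u\longmapsto\bigl(-2\lambda\sin\theta,\;u^\perp(x_1),\dots,u^\perp(x_p)\bigr)
\end{equation}
identify $Z(F)$ with $\IR\oplus P_{x_1}^\perp\oplus\dots\oplus P_{x_p}^\perp$. We give $Z(F)$ the product volume form.

\section{Regular representations}\label{S:Regular}

Let $\rho\colon G\to\SU$ be irreducible, that is, non-abelian. The meridians of $K$ are conjugate and generate $G$, so their images have a common angle $\theta\in(0,\pi)$. The map $x\mapsto(g\mapsto x-\Ad_{\rho(g)}x)$ identifies $\su$ with the space $B^1\subset Z^1(G)$ of coboundaries, which thus carries $\eta$. Put $H^1=Z^1(G)/B^1$.

The representation $\rho$ is \emph{regular} if $\dim H^1=1$, or equivalently $\dim Z^1(G)=4$. The conjugacy classes of regular representations form a smooth $1$--manifold $\Reg{K}$ whose tangent space at $[\rho]$ is $H^1$ (Heusener--Klassen~\cite[Proposition~1]{HK}).

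\begin{convention}
From now on $\rho$ is regular. Any group mapping to $G$ is given the representation induced by $\rho$, which we also call $\rho$. Pulling back cocycles along an epimorphism is regarded as an inclusion.
\end{convention}

\section{Construction of the volume form}\label{S:Construction}

\subsection{The form of a plat}\label{SS:Plat}
We recall the definition from~\cite[Section~3]{Dub}. A \emph{plat presentation} of $K$ is an orientation-preserving homeomorphism of $S^3$ taking $K$ to a plat $\hat\zeta$, that is, to a braid $\zeta$ on $2n$ strands closed by $n$ half circles below and $n$ above. Every knot has one.

The horizontal sphere at the bottom of the braid cuts $S^3\setminus K$ into a lower part $W_1$ and an upper part $W_2$, which meet in a $2n$--punctured sphere $S$. The group $F_i=\pi_1(W_i)$ is free on meridians $t^{(i)}_1,\dots,t^{(i)}_n$ of $K$, one for each half circle. Let $F_0$ be the free group on the standard loops $s_1,\dots,s_{2n}$ round the punctures, oriented as meridians of strands pointing downwards. Then $\pi_1(S)$ is the quotient of $F_0$ by the relation $s_1\cdots s_{2n}=1$. The maps $F_0\to F_i\to G$ are onto for $i=1,2$, and $F_0\to F_1$ is given by
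\[
s_{2k-1}\mapsto (t^{(1)}_k)^{\varepsilon_k},\qquad s_{2k}\mapsto (t^{(1)}_k)^{-\varepsilon_k},\qquad \varepsilon_k=\pm1 .
\]

For $i=0,1,2$, let $R_i$ be the space of irreducible representations of $F_i$ for which all the given generators have the same trace $t$. Taking $t$ and the axes of the generators makes $R_i$ an open subset of $(-2,2)\times(S^2)^p$, where $p$ is the rank of $F_i$. It carries the product $v_i$ of $dt$ and $p$ copies of a fixed rotation-invariant area form on $S^2$.

Let $R_S\subset R_0$ be the fibre over $1$ of the map $\sigma\mapsto\sigma(s_1\cdots s_{2n})$, with the form $v_S$ defined by $v_0=v_S\wedge\eta$. The quotients $\widehat R_1,\widehat R_2,\widehat R_S$ by the free conjugation action of $\SO$ carry the forms defined by $v_\bullet=\eta\wedge\hat v_\bullet$. Finally, the sequence of tangent spaces at $[\rho]$
\begin{equation}\label{E:MV}
0\longrightarrow H^1\longrightarrow T\widehat R_1\oplus T\widehat R_2\xrightarrow{\;x_2-x_1\;} T\widehat R_S\longrightarrow 0
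\end{equation}
defines $\omega^{\hat\zeta}$ by the rule
\begin{equation}\label{E:Def}
(-1)^n\,\hat v_1\wedge\hat v_2=\omega^{\hat\zeta}\wedge\hat v_S .
\end{equation}
We check in Proposition~\ref{P:Plat} that $R_S$ is smooth at $\rho$ and that~\eqref{E:MV} is exact.

Other conventions, such as $x_1-x_2$ in~\eqref{E:MV}, a multiple of $\eta$ on the orbits or $d\theta$ in place of $dt$, multiply $\omega^{\hat\zeta}$ by a function of $\theta$ which is the same for all knots and all plats. They have no effect on the Main Theorem.

\subsection{The form of a star}\label{SS:Star}
A \emph{star} $T$ is a union of $n\geq1$ arcs $\gamma_1,\dots,\gamma_n$, its \emph{legs}, which run from distinct points of $K$, its \emph{feet}, to a common centre $o\notin K$. Apart from these endpoints, the legs are disjoint from $K$ and from each other. They are oriented towards $o$. Put $\Gamma_T=\pi_1(S^3\setminus(K\cup T))$, with base point next to $o$.

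Follow a path alongside $\gamma_k$ to a point near its foot. Going from there round $K$ gives a meridian $m_k\in G$ of $K$. Going instead round $\gamma_k$ gives a meridian $r_k\in\Gamma_T$ of the leg. Another such path gives the same $m_k$ and conjugates $r_k$ by an element of $\ker(\Gamma_T\to G)$, so by (C2) it does not change $u(r_k)$ for $u\in Z^1(\Gamma_T)$. We need three facts.

\begin{itemize}
\item[(S1)] Deleting some legs replaces $\Gamma_T$ by its quotient by the corresponding relators $r_k$. Deleting all of them gives $G$.
\item[(S2)] We have $r_k=a_kb_k^{-1}$, where $a_k,b_k\in\Gamma_T$ are meridians of $K$ on the two sides of the foot of $\gamma_k$, both mapping to $m_k$.
\item[(S3)] For suitable paths, the product of the $r_k$ in some order is $1$.
\end{itemize}
The first is van Kampen's theorem. The other two are the relations carried by small punctured spheres round the foot and round $o$.

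We call $T$ \emph{admissible} if $m_1,\dots,m_n$ generate $G$ and $\Gamma_T$ is free on a basis $t_1,\dots,t_n$ consisting of one meridian of each arc of $K\setminus T$. For the moment this basis is part of the data. Every meridian of $K$ in $\Gamma_T$ is conjugate to the $t_j$ on the same arc.

An admissible star gives two spaces with volume forms. The first is $Z_T=Z(\Gamma_T)$, of dimension $2n+1$, with the form $v_T$ of Section~\ref{SS:Cocycles}. For the second, put $P_k=P_{m_k}$ and give
\[
\Pi_T=P_1^\perp\oplus\dots\oplus P_n^\perp
\]
the product $\alpha_T$ of the area forms. Since $\rho$ is non-abelian, the $P_k$ are not all parallel, so the sum map $\Sigma\colon\Pi_T\to\su$ is onto. Its kernel $N_T$ has dimension $2n-3$ and carries the form $\beta_T$ defined by $\alpha_T=\beta_T\wedge\eta$.

By (S2), every $u\in Z^1(\Gamma_T)$ satisfies $u(r_k)=u(a_k)-u(b_k)$, whence
\begin{equation}\label{E:Axial}
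\langle u(r_k),P_k\rangle=\lambda_{a_k}(u)-\lambda_{b_k}(u).
\end{equation}
This vanishes for $u\in Z_T$. Moreover $\sum_k u(r_k)=0$ by (S3) and (C2). So the \emph{residue} $\res(u)=(u(r_1),\dots,u(r_n))$ maps $Z_T$ to $N_T$.

The space $Z^1(G)$ lies in $Z_T$ by (C3), and it is the kernel of $\res$ by (S1) and (C2). As its dimension is $4$, the sequence
\begin{equation}\label{E:Res}
0\longrightarrow Z^1(G)\longrightarrow Z_T\xrightarrow{\;\res\;}N_T\longrightarrow0
\end{equation}
is exact. We define a non-zero linear form $\omega_T$ on $H^1=Z^1(G)/B^1$ by
\begin{equation}\label{E:Star}
v_T=\eta\wedge\omega_T\wedge\beta_T .
\end{equation}
Conjugating $\rho$ rotates all these data, so $\omega_T$ depends only on $[\rho]$.

\subsection{Plats give stars}

\begin{prop}\label{P:Plat}
For every plat presentation $\hat\zeta$ of $K$, formula~\eqref{E:Def} defines a smooth volume form on $\Reg{K}$, and $\omega^{\hat\zeta}=\omega_T$ for some admissible star $T$.
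\end{prop}

\begin{proof}
The base point lies on $S$, in front of the plane of the half circles. Take $o$ just below it, and join the lowest point of each lower half circle to $o$ by a straight leg. Then $W_1\setminus T$ deformation retracts onto $S$, so $\Gamma_T=F_2$. The element $m_k$ is the image of $t^{(1)}_k$, so $T$ is admissible. The loop $s_{2k-1}s_{2k}$ encircles the two ends of the $k$th half circle. Sliding it down onto the leg shows that we may take $r_k=s_{2k-1}s_{2k}$.

The tangent space to $R_i$ at $\rho$ is $Z_i=Z(F_i)$, and $Z_2=Z_T$. A variation $\dot P$ of the axis of a generator $x$ gives $u^\perp(x)=\sin\theta\,\dot P\rho(x)^{-1}$, which is $\sin\theta$ times a rotation of $\dot P$. Hence $v_i$ is $c^p$ times the form given by~\eqref{E:Coord}, where $p$ is the rank of $F_i$ and $c\neq0$ depends only on $\theta$. The factor $c^{2n}$ occurs on both sides of~\eqref{E:Def}, so we may take $c=1$.

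The axes of $s_{2k-1}$ and $s_{2k}$ are $\varepsilon_kP_k$ and $-\varepsilon_kP_k$. So for $u\in Z_0$,
\[
u(r_k)=u^\perp(s_{2k-1})+\Ad_{\rho(s_{2k-1})}u^\perp(s_{2k})\in P_k^\perp .
\]
Thus $\res$ extends to a surjection $Z_0\to\Pi_T$, whose kernel is $Z_1$ by (C2). The change of coordinates
\[
\bigl(u^\perp(s_{2k-1}),\,u^\perp(s_{2k})\bigr)\longmapsto\bigl(u^\perp(s_{2k-1}^{\varepsilon_k}),\,u(r_k)\bigr)
\]
is block triangular with rotations on the diagonal. The two source planes have opposite area forms, whereas both target planes have that of $P_k^\perp$, so its determinant is $-1$. On $Z_1$ we have $u^\perp(s_{2k-1}^{\varepsilon_k})=u^\perp(t^{(1)}_k)$. Therefore
\[
v_0=(-1)^n\,v_1\wedge\alpha_T=(-1)^n\,v_1\wedge\beta_T\wedge\eta .
\]

The derivative of $\sigma\mapsto\sigma(s_1\cdots s_{2n})$ at $\rho$ is $\Sigma\circ\res$, which is onto. So $R_S$ is smooth at $\rho$, its tangent space is $Z_S=\res^{-1}(N_T)$, and $v_S=(-1)^nv_1\wedge\beta_T$. By~\eqref{E:Res}, $Z_1+Z_2=Z_S$ and $Z_1\cap Z_2=Z^1(G)$. Hence~\eqref{E:MV} is exact, that is, $\widehat R_1$ and $\widehat R_2$ meet transversally in $\widehat R_S$ along $\Reg{K}$. In particular $\omega^{\hat\zeta}$ is a smooth volume form.

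Dividing by $B^1$ gives $\hat v_S=(-1)^n\hat v_1\wedge\beta_T$ and $\hat v_2=\omega_T\wedge\beta_T$. Take $h\neq0$ in $H^1$, a basis $e$ of $Z_1/B^1$, and a lift $f$ to $Z_2/B^1$ of a basis of $N_T$. Since $e$ has $2n-2$ elements, an even number, the left side of~\eqref{E:Def} evaluated on $(h,h),(e,0),(0,f)$ is
\[
(-1)^n\,\hat v_1(e)\,\omega_T(h)\,\beta_T(\res f)=\omega_T(h)\,\hat v_S(-e,f).
\]
The right side is $\omega^{\hat\zeta}(h)\,\hat v_S(-e,f)$. Hence $\omega^{\hat\zeta}=\omega_T$.
\end{proof}

\section{Invariance of the volume form}\label{S:Invariance}

\begin{theorem}\label{T:Inv}
All admissible stars of $K$, and hence all plat presentations of $K$, define the same form on $\Reg{K}$.
\end{theorem}

We write $\omega^K$ for this form. An orientation-preserving homeomorphism $(S^3,K)\to(S^3,K')$ carries admissible stars to admissible stars, and so carries $\omega^K$ to $\omega^{K'}$. Thus $\omega^K$ is a knot invariant.

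\subsection{A determinant lemma}

\begin{lemma}\label{L:Det}
Let $q\colon F'\to F$ be an epimorphism of free groups with bases $t'_1,\dots,t'_p$ and $t_1,\dots,t_n$. Let $y_1,\dots,y_p\in F'$ be such that $q(y_j)=t_j$ for $j\leq n$, and such that $y_{n+1},\dots,y_p$ normally generate $\ker q$. Let $A$ be the integer matrix which expresses the $y_i$ in terms of the $t'_j$ in the abelianization of $F'$. Then $\det A=\pm1$, and for every $\sigma\colon F\to\SU$ the map
\[
\Phi_\sigma\colon\su^p\to\su^p,\qquad \bigl(u(t'_j)\bigr)_j\longmapsto\bigl(u(y_j)\bigr)_j,
\]
where $u$ ranges over the cocycles of $F'$ for $\sigma\circ q$, has determinant $(\det A)^3$.
\end{lemma}

\begin{proof}
The $y_j$ generate the abelianization of $F'$, so $\det A=\pm1$.

After complexifying $\su$, the map $\Phi_\sigma$ is defined for every $\sigma\colon F\to\SL$, and its entries are polynomials in those of the $\sigma(t_j)$. It is always injective: by (C2), a cocycle which vanishes on all the $y_j$ factors through $F$, and there it vanishes on a basis.

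Write each $\sigma(t_j)$ as a product of elementary matrices, and multiply their off-diagonal entries by $z\in\mathbb{C}$. This gives a polynomial family $\sigma_z$ with $\sigma_1=\sigma$ and $\sigma_0$ trivial. The polynomial $\det\Phi_{\sigma_z}$ has no root, so it is constant. Finally, $\Phi_{\sigma_0}=A\otimes I_3$.
\end{proof}

\subsection{Adding legs}
The next statement allows $T=T'$, and so includes the independence of the basis.

\begin{prop}\label{P:Legs}
If $T\subset T'$ are admissible stars with the same centre, then $\omega_T=\omega_{T'}$, whatever the chosen bases.
\end{prop}

\begin{proof}
Let $\gamma_{n+1},\dots,\gamma_p$ be the additional legs, and give $\Pi=\bigoplus_{k>n}P_k^\perp$ the product $\alpha$ of the area forms. Let $(t_j)$ and $(t'_j)$ be the bases of $\Gamma_T$ and $\Gamma_{T'}$. For $j\leq n$, push the meridian $t_j$ off the additional legs to get a meridian $y_j\in\Gamma_{T'}$ of $K$. For $k>n$, put $y_k=r_k$. By (S1), Lemma~\ref{L:Det} applies to $\Gamma_{T'}\to\Gamma_T$ and $\rho$.

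Split each copy of $\su$ into an axis and a plane. Use the axes $P_{t'_j}$ in the source of $\Phi_\rho$, and the axes $P_{t_1},\dots,P_{t_n},P_{n+1},\dots,P_p$ in the target. Each of the meridians $y_j$ ($j\leq n$), $a_k$ and $b_k$ is conjugate to one of the $t'_i$. So, by (C3) and~\eqref{E:Axial}, the axial components of the $u(y_j)$ are obtained from those of the $u(t'_j)$ by the matrix $A$. Thus $\Phi_\rho$ is block triangular, with diagonal blocks $A$ on the axes and some $\Phi^\perp$ on the planes. The planes have even dimension, so regrouping them costs no sign, and
\[
\det\Phi^\perp=(\det A)^3/\det A=1 .
\]

It follows that the map
\[
u\longmapsto\bigl(-2\lambda\sin\theta,\;u^\perp(y_1),\dots,u^\perp(y_n);\;u(r_{n+1}),\dots,u(r_p)\bigr)
\]
is a volume-preserving isomorphism from $Z_{T'}$ to $\IR\oplus\bigoplus_{j\leq n}P_{t_j}^\perp\oplus\Pi$, for in the coordinates~\eqref{E:Coord} it is block triangular with diagonal blocks $1$ and $\Phi^\perp$. By (C2), the component in $\Pi$ vanishes exactly on $Z_T$, and there the other components are the coordinates~\eqref{E:Coord} of $Z_T$. Hence
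\[
v_{T'}=v_T\wedge\alpha\qquad\text{for}\qquad 0\to Z_T\to Z_{T'}\to\Pi\to0 .
\]
On the other hand, $\Pi_{T'}=\Pi_T\oplus\Pi$, the map $\Sigma$ is already onto on $\Pi_T$, and $\alpha$ has even degree. Hence
\[
\beta_{T'}=\beta_T\wedge\alpha\qquad\text{for}\qquad 0\to N_T\to N_{T'}\to\Pi\to0 .
\]
The residue maps the first sequence to the second, and is the identity on $\Pi$. So
\[
v_{T'}=\eta\wedge\omega_T\wedge\beta_T\wedge\alpha=\eta\wedge\omega_T\wedge\beta_{T'},
\]
which says that $\omega_{T'}=\omega_T$.
\end{proof}

\subsection{Enlarging a star}

\begin{lemma}\label{L:Enlarge}
If the meridians $m_k$ of a star $T$ generate $G$, then $T$ can be made admissible by adding legs.
\end{lemma}

\begin{proof}
Adding legs preserves the hypothesis, so only freeness is at issue. We may move $K\cup T$ by any isotopy of $S^3$. Pull each leg along itself towards $o$, dragging $K$ with it, until only its last straight segment remains. We may thus assume that $o$ is the origin of $\IR^3$, that $K$ is a polygon in $\IR^3$, and that the legs are radial segments.

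After a small perturbation of the vertices, the radial projection of $K$ to the unit sphere is a regular diagram with no foot at a crossing. Add radial legs away from the crossings until each arc of $K\setminus T'$ makes at most one passage, over or under, through a crossing. Here $T'$ is the enlarged star.

Compute $\Gamma_{T'}$ by Wirtinger's method, viewing the diagram from $\infty$. The cone over $K$ with vertex $o$ contains $K\cup T'$, and its complement contracts radially to $\infty$. The legs and the segments below the undercrossings cut the cone into sheets. Each sheet gives a generator, which is a meridian of $K$, and each crossing gives the usual relation. The legs have been removed from the space, so they give no relation.

An arc of $K\setminus T'$ therefore carries one generator, unless it passes under a crossing, in which case it carries two. The relation at that crossing expresses one of the two as a conjugate of the other by the generator of the overpassing arc, or its inverse. The overpassing arc passes under no crossing, so all these relations can be used at once to eliminate one generator each. What remains is one meridian for each arc and no relation.
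\end{proof}

\subsection{Proof of Theorem~\ref{T:Inv}}
Let $T_1$ and $T_2$ be admissible stars. An isotopy of $S^3$ preserving $K$ acts trivially on conjugacy classes of representations, so moving $T_2$ by such an isotopy does not change $\omega_{T_2}$. Move its centre to that of $T_1$ and slide its feet off those of $T_1$. By general position we may then assume that the two stars meet only at the centre.

Now $T_1\cup T_2$ is a star. Its meridians $m_k$ generate $G$, because those of $T_1$ do. By Lemma~\ref{L:Enlarge} it lies in an admissible star $T$, and Proposition~\ref{P:Legs} gives $\omega_{T_1}=\omega_T=\omega_{T_2}$. The statement on plats follows from Proposition~\ref{P:Plat}.\qed

\section{Some properties}\label{S:Properties}

The following proposition completes the proof of the Main Theorem.

\begin{prop}
\begin{enumerate}
\item Reversing the orientation of $K$ does not change $\omega^K$.
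\item The identification $\Lambda\colon\Reg{K}\to\Reg{K^*}$ induced by a reflection of $S^3$ satisfies $\Lambda^*\omega^{K^*}=-\omega^K$. In particular it reverses the orientations.
\end{enumerate}
\end{prop}

\begin{proof}
We use~\eqref{E:Star} with a fixed admissible star $T$ having $n$ legs.

(1) Reversing $K$ inverts the $t_j$ and the $m_k$, and leaves the $r_k$ unchanged. By (C3), the function $\lambda$ is unchanged, each coordinate $u^\perp(t_j)$ is rotated, and every area form changes sign. So $v_T$ and $\beta_T$ are both multiplied by $(-1)^n$, and $\omega_T$ is unchanged.

(2) The form $\Lambda^*\omega^{K^*}$ is the form of $K$ for the opposite orientation of $S^3$. By (1) we may reverse $K$ as well. Then the $t_j$ and the $m_k$ are unchanged, while the $r_k$ are inverted. So the only change in~\eqref{E:Res} is that $\res$ becomes $-\res$. Since $\dim N_T=2n-3$ is odd, $\omega_T$ changes sign.
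\end{proof}

\end{document}
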